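# Survival of an Anomaly-free Neutral Gauge Boson with Arbitrary Flavour at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the parameter space that LHC dilepton searches leave to an anomaly-free $Z'$, without assuming family universality and with arbitrary mass and kinetic mixing. The quark couplings fix a minimal dilepton branching fraction, which we find exactly. For universal quark couplings and negligible $Z$–$Z'$ mixing it exceeds 7% of the fermionic width, for every charge ratio $r$ and all lepton charges. The six dilepton channels then limit the production cross section through a closed formula, which is also sufficient for survival under an explicit condition. For arbitrary quark flavour we bound the family-averaged coupling $g_2$, in one version with arbitrary hidden decays. We also show that the LEP $Z$-pole couplings do not bound $r$.

## I. Motivation

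No dilepton resonance has appeared at the LHC, and CMS now excludes a sequential $Z'$ below 5.9 TeV [1]. Such limits refer to chosen charges. They leave open how strongly a $Z'$ can couple if its charges are chosen to hide it.

Zhang and Wang [2] asked this question for a family-universal anomaly-free $U(1)'$, described by a coupling $g_2$ and a charge ratio $r$. They reported $-2.2<r<2.2$ from LEP, and found that a sub-TeV boson survives the 7 TeV data when $g_2\sim0.01$. The same family has been studied in [3–6].

Gauge invariance does not require universality. The anomaly equations have infinitely many family-dependent solutions [7], which Allanach, Gripaios and Tooby-Smith parameterized completely [8]. LHC limits have been derived for single solutions and for few-parameter families, for example in [9–11]. Two works are closest in spirit to ours. Aebischer et al. use the anomaly equations to correlate quark and lepton flavour observables [12]. Davighi shows that they force lepton couplings on those bosons which avoid $Z$-pole observables [13].

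We know of no LHC bound that covers all solutions, and we supply one here. The main results are the exact dilepton floor (13), the survival condition (15), and the bounds (19)–(22) for arbitrary quark flavour. The new step is to use the anomaly quadratic in the $U(1)'$ charges to eliminate the neutrino or up-type width, which dilepton searches cannot see.

Section II reduces the anomaly equations, and Section III carries them over to mass eigenstates. Section IV treats LEP and Section V the LHC.

## II. Effective Lagrangian

As in [2], we allow any mass and kinetic mixing among $W^3_\mu$, $B_\mu$ and the new field $X_\mu$. Extra fermions are either Standard Model (SM) singlets or vector-like under the whole gauge group. We assume that they do not mix with the SM fermions. The interaction is

$$\mathcal L_{int}=-X_\mu\sum_{\psi=q,u,d,l,e}\bar\psi\gamma^\mu K_\psi\psi ,$$

where $q,l$ are the left-handed doublets and $u,d,e$ are the right-handed singlets. The $K_\psi$ are Hermitian $3\times3$ matrices that include the gauge coupling, so there are 45 real parameters. For a Hermitian matrix $A$, write

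$$\langle A\rangle=\tfrac13{\rm Tr}A,\qquad \hat A=A-\langle A\rangle,\qquad \|A\|^2={\rm Tr}A^2=3\langle A\rangle^2+\|\hat A\|^2 .$$

The anomalies involving SM gauge fields cancel when [7,8]

$$\langle 2K_q-K_u-K_d\rangle=\langle 3K_q+K_l\rangle=\langle K_q+3K_l-8K_u-2K_d-6K_e\rangle=0, \tag{1}$$

$$\|K_q\|^2-2\|K_u\|^2+\|K_d\|^2-\|K_l\|^2+\|K_e\|^2=0. \tag{2}$$

The solution of (1) is well known (see, e.g., [12]):

$$\big(\langle K_q\rangle,\langle K_u\rangle,\langle K_d\rangle,\langle K_l\rangle,\langle K_e\rangle\big)=g_2\,(r,\;1,\;2r-1,\;-3r,\;-2r-1). \tag{3}$$

The parameters of [2] therefore exist for every anomaly-free boson, as family averages. The case $g_2=0$ with $g_2r\ne0$ is included as a limit.

The averages drop out of (2), because $r^2-2+(2r-1)^2-9r^2+(2r+1)^2=0$. What remains is

$$\|\hat K_l\|^2-\|\hat K_e\|^2=\|\hat K_q\|^2+\|\hat K_d\|^2-2\|\hat K_u\|^2 . \tag{4}$$

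The gravitational and cubic anomalies add no restriction for real charges. They prescribe the sum $p$ and the sum of cubes of three right-handed neutrino charges. With charges $(x,x,p-2x)$, the second condition is a cubic equation in $x$ with leading term $-6x^3$, which has a real root.

## III. Diagonalization matrix

Let the real matrix $U$ diagonalize the mass and kinetic terms, with $(W^3,B,X)^T=U(Z,A,Z')^T$. The $Z'$ then couples to

$$\kappa I_3+\big(g'U_{23}Y+U_{33}K\big),\qquad \kappa=gU_{13}, \tag{5}$$

where $I_3$ is weak isospin and $Y$ is hypercharge.

The bracket again satisfies (1) and (2). For (1) this follows from linearity. For (2), expand ${\rm Tr}\,Y(\alpha Y+\beta K)^2$ and use ${\rm Tr}\,Y^3={\rm Tr}\,Y^2K={\rm Tr}\,YK^2=0$, with traces over all fermions weighted by chirality. The argument applies equally to each mass eigenstate of an anomaly-free theory with several extra $U(1)$ factors. From now on $g_2$ and $r$ refer to the bracket in (5).

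Let $G_{uL},G_{dL},G_{uR},G_{dR},G_\nu,G_{\ell L},G_{\ell R}$ be the physical coupling matrices in the fermion mass basis. Denote their averages by $u_L,d_L,u_R,d_R,\nu,\ell_L,\ell_R$. Rotations to the mass basis preserve traces, and $\kappa$ shifts only averages. Hence (3) and (4) give

$$u_L+d_L=u_R+d_R,\quad \ell_L=-2u_L-d_L,\quad \ell_R=-2u_R-d_R,\quad \nu=-u_L-2d_L, \tag{6}$$

$$\|\hat G_{\ell L}\|^2-\|\hat G_{\ell R}\|^2=\delta,\qquad \delta\equiv\|\hat G_{dL}\|^2+\|\hat G_{dR}\|^2-2\|\hat G_{uR}\|^2 . \tag{7}$$

In addition, $G_{uL}=VG_{dL}V^\dagger+\kappa$ with $V$ the CKM matrix, and $G_\nu=G_{\ell L}+\kappa$ in the charged-lepton basis.

Conversely, take any matrices that obey these relations. Subtracting $\kappa I_3$, with $\kappa=u_L-d_L$, gives a solution of (3) and (4). The relations are thus the full content of anomaly cancellation, to all orders in the mixing.

## IV. Constraints in LEP

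The fit in [2] uses shifts of the $Z$ couplings of the form

$$c_W\Delta_{11}I_3+s_W\Delta_{21}Y+\xi\,y'(r),\qquad \xi=\frac{s_Wc_W}{e}\,g_2\Delta_{31}.$$

Here the $\Delta_{ij}$ are the deviations of $U$ from the Weinberg rotation, and $y'(r)$ is the charge vector in (3). Substitution shows that

$$y'(r)=2(1-r)Y+(4r-1)(B-L),$$

which is the familiar two-generator form [3,5]. The data therefore depend only on

$$\Delta_{11},\qquad s_W\Delta_{21}+2(1-r)\xi,\qquad (4r-1)\xi .$$

At any fixed $r\neq1/4$, these three combinations take all real values. The minimum $\chi^2$ is the same for all such $r$, so the interval $-2.2<r<2.2$ does not follow from the fit. A bound on $g_2$ must hold for every $r$, and ours will.

## V. Search at the LHC

We work at leading order in the narrow-width approximation, without interference. Define

$$x_{ij}=|(G_{\ell L})_{ij}|^2+|(G_{\ell R})_{ij}|^2,\qquad \Lambda=\sum_{ij}x_{ij},\qquad D=\|G_{dL}\|^2+\|G_{dR}\|^2,$$

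$$H=3\big(D+\|G_{uL}\|^2+\|G_{uR}\|^2\big),\qquad T=H+\|G_\nu\|^2+\Lambda, \tag{8}$$

and the averaged strengths

$$\Lambda_0=3(\ell_L^2+\ell_R^2),\qquad D_0=3(d_L^2+d_R^2).$$

By (6) and (7), the quark couplings alone determine $\Lambda_0$, $\nu$ and $\delta$.

For a boson of mass $M$, the width into $\ell_i^-\ell_j^+$ is $Mx_{ij}/24\pi$. The width into massless SM fermions is $MT/24\pi$. If $\Gamma$ is the true total width and $\sigma$ is the production cross section, then

$$\sigma(pp\to Z'\to\ell_i^-\ell_j^+)=f\sigma\,\frac{x_{ij}}{T},\qquad f\equiv\frac{MT}{24\pi\Gamma}. \tag{9}$$

The factor $f$ absorbs the top mass, QCD corrections and all other decays, including $WW$, $Zh$ and hidden states. It is close to 1 when SM fermions dominate the width.

When we call a bound exact, we mean at fixed $f$ and among real solutions of the anomaly equations. Yukawa or flavour constraints can only remove models, so they leave the bounds valid.

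### Two relations for the width

Equation (7) gives $\|\hat G_\nu\|^2=\|\hat G_{\ell L}\|^2=\tfrac12(\Lambda-\Lambda_0+\delta)$. Therefore

$$T=T_0+\tfrac32\Lambda,\qquad T_0\equiv H+3\nu^2+\tfrac12(\delta-\Lambda_0), \tag{10}$$

and $T_0$ depends only on the quark couplings.

To see that $T_0$ is positive, split $H=H_0+\hat H$ into averaged and traceless parts. Since $(2u+d)^2\le5(u^2+d^2)$, we have $\Lambda_0\le\frac53H_0$. Also $\delta\ge-2\|\hat G_{uR}\|^2\ge-\frac23\hat H$. Hence $T_0\ge H/6>0$ whenever the boson couples to quarks.

We can instead use (7) to eliminate $\|\hat G_{uR}\|^2$. The traceless part of $T$ becomes

$$\tfrac{15}2\|\hat G_{dL}\|^2+\tfrac92\|\hat G_{dR}\|^2+\tfrac12\|\hat G_{\ell L}\|^2+\tfrac52\|\hat G_{\ell R}\|^2 .$$

By (6), the averaged part is

$$3\left(6d_L^2+2\ell_L^2+\tfrac{15}4d_R^2+\tfrac32d_R\ell_R+\tfrac74\ell_R^2\right).$$

This falls below $\frac{15}2D_0+\frac52\Lambda_0$ by $3\big[\frac32d_L^2+\frac12\ell_L^2+3d_R^2+\frac34(d_R-\ell_R)^2\big]\ge0$. Adding the two parts,

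$$T\le\tfrac{15}2D+\tfrac52\Lambda . \tag{11}$$

So down-type quarks and charged leptons together carry at least $2/5$ of $T$.

### The exact dilepton floor

Fix nonzero quark couplings that obey the relations of Section III. We have $\Lambda=\Lambda_0+\|\hat G_{\ell L}\|^2+\|\hat G_{\ell R}\|^2$, and the only condition on the two norms is (7). As the lepton couplings vary, $\Lambda$ therefore takes exactly the values

$$\Lambda\ge\Lambda_0+|\delta| . \tag{12}$$

The dilepton fraction $\Lambda/T=\Lambda/(T_0+\frac32\Lambda)$ increases strictly with $\Lambda$. **It takes every value in $[\mathcal B_{\min},2/3)$ and no other, where**

$$\boxed{\;\mathcal B_{\min}=\frac{\Lambda_0+|\delta|}{T_0+\frac32(\Lambda_0+|\delta|)}\;} \tag{13}$$

Given the quark couplings, an anomaly-free model can pass a limit on the flavour-summed dilepton cross section if and only if $f\sigma\mathcal B_{\min}$ is below that limit.

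The term $|\delta|$ matters even when all averages vanish. Take $\kappa=0$ and suppose the boson couples to only one type of quark field. The linear anomalies then allow it to be leptophobic, but (13) gives:

| Quark fields that couple | $\mathcal B_{\min}$ |
|---|---|
| right-handed up-type only | $2/5$ |
| right-handed down-type only | $1/5$ |
| doublets only | $1/8$ |

A boson can avoid charged leptons entirely only if $\Lambda_0=\delta=0$. For $\kappa=0$, this requires all family averages to vanish. For $\kappa\ne0$, the averages may also be proportional to $B-L-Q$, a combination known from light bosons [14].

### Six separate searches

Let $s_e,s_\mu,s_\tau$ be the upper limits on the same-flavour cross sections. Let $s_{e\mu},s_{e\tau},s_{\mu\tau}$ be the flavour-violating limits, summed over both charge assignments. Each should be taken for the least favourable chirality and production mode. Set

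$$S_d=s_e+s_\mu+s_\tau,\quad S_o=s_{e\mu}+s_{e\tau}+s_{\mu\tau},\quad S=S_d+S_o,\quad R=\sqrt{s_e}+\sqrt{s_\mu}+\sqrt{s_\tau}.$$

Put $\lambda=T/(f\sigma)$. By (9), the boson survives precisely when $x_{ii}\le\lambda s_i$ and $2x_{ij}\le\lambda s_{ij}$ for $i\ne j$.

Summing these conditions gives $\Lambda\le\lambda S$. The three planar vectors $\big((G_{\ell L})_{ii},(G_{\ell R})_{ii}\big)$ have lengths $\sqrt{x_{ii}}$ and add up to $3(\ell_L,\ell_R)$. The triangle inequality gives $\sqrt{3\Lambda_0}\le R\sqrt\lambda$. Together with (12),

$$\lambda\ge N\equiv\max\left\{\frac{3\Lambda_0}{R^2},\ \frac{\Lambda_0+|\delta|}{S}\right\}. \tag{14}$$

Equation (10) gives $f\sigma\lambda\le T_0+\frac32\lambda S$. **Every surviving anomaly-free boson with $N>0$ therefore satisfies**

$$\boxed{\;f\sigma\le\tfrac32S+\frac{T_0}{N}\;} \tag{15}$$

The right side contains no parton distributions and no lepton couplings.

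**The condition (15) is also sufficient for a surviving model to exist, if $\Lambda_0>0$ and**

$$\left|\,\delta-(\ell_L^2-\ell_R^2)\Big(\frac{9S_d}{R^2}-3\Big)\right|\le\frac{3\Lambda_0S_o}{R^2}. \tag{16}$$

To prove this, let $\lambda_0=3\Lambda_0/R^2$ and $0\le\eta\le1$, and choose

$$(G_{\ell L})_{ii}=\frac{3\ell_L\sqrt{s_i}}{R},\qquad (G_{\ell R})_{ii}=\frac{3\ell_R\sqrt{s_i}}{R},$$

$$2|(G_{\ell L})_{ij}|^2=\eta\lambda_0s_{ij},\qquad 2|(G_{\ell R})_{ij}|^2=(1-\eta)\lambda_0s_{ij}\qquad(i\ne j).$$

The averages are those required by (6). Equation (7) reads

$$(\ell_L^2-\ell_R^2)\Big(\frac{9S_d}{R^2}-3\Big)+(2\eta-1)\lambda_0S_o=\delta ,$$

and (16) guarantees a solution $\eta$.

This model has $x_{ii}=\lambda_0s_i$, $2x_{ij}=\lambda_0s_{ij}$ and $\Lambda=\lambda_0S$. By (12), $N=\lambda_0$. It survives exactly when $f\sigma\lambda_0\le T=T_0+\frac32\lambda_0S$, which is (15).

### Universal quarks and arbitrary leptons

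Now let the quark couplings be universal, so that $\delta=0$. Take $\kappa=0$, which neglects $Z$–$Z'$ mixing but keeps kinetic mixing with hypercharge. From (3),

$$\Lambda_0=3g_2^2(13r^2+4r+1),\qquad D_0=3g_2^2(5r^2-4r+1),\qquad \mathcal B_{\min}=\frac{13r^2+4r+1}{40r^2-8r+7}. \tag{17}$$

The quadratic $\mu(13r^2+4r+1)-(40r^2-8r+7)$ is nonnegative for all $r$ exactly when $\mu\ge7$ and $3\mu^2-49\mu+88\ge0$. The maximum of $1/\mathcal B_{\min}$ is thus $(49+\sqrt{1345})/6<14.28$, so $\mathcal B_{\min}>7.0\%$.

Write $\sigma=g_2^2\,w(r)$, where

$$w(r)=w_U(r^2+1)+w_D(5r^2-4r+1),$$

and $w_U,w_D$ are the up-type and down-type luminosity factors [4]. Since $R^2\le3S$, we have $N=3\Lambda_0/R^2$. Then (15) becomes

$$\boxed{\;f\,g_2^2\,w(r)\le\tfrac32S+R^2\left[\frac{40r^2-8r+7}{3(13r^2+4r+1)}-\frac12\right]\le\tfrac32S+4.26\,R^2\;} \tag{18}$$

This replaces the allowed region in the $(r,g_2)$ plane of [2] by one that holds for all lepton charges.

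Because $S_d\le R^2\le3S_d$, the left side of (16) is at most $2\Lambda_0S_d/R^2$. **The first inequality in (18) is therefore the exact boundary, for every $r$, whenever $S_o\ge\frac23S_d$.**

The uniform constant is nearly reached without any flavour violation. Consider the integer charges

$$K_q=-1,\quad K_u=5,\quad K_d=-7,\quad K_l={\rm diag}(0,0,9),\quad K_e={\rm diag}(0,0,-9).$$

With right-handed neutrino charges $(15,9,3)$ they cancel all anomalies. Only the $\tau\tau$ channel is populated, with $\Lambda/T=162/927$. The model survives up to $f\sigma=5.72\,s_\tau$. With the other five limits set to zero, (18) gives $5.76\,s_\tau$.

### Arbitrary quark flavour

In general,

$$\sigma=\sum_{qq'}w_{qq'}\big(|(G_L)_{qq'}|^2+|(G_R)_{qq'}|^2\big),\qquad w_{qq'}\ge0 .$$

Write $w_q=w_{qq}$. We assume $w_{qq'}\ge w_b$ for all down-type pairs, which holds when the bottom density is the smallest of the three. Bottom annihilation is known to constrain third-family bosons through $\tau\tau$ searches [15]. Here it controls every flavour structure.

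Define $1/\bar w=1/w_d+1/w_s+1/w_b$. Dropping the up-type terms gives $\sigma\ge w_bD$. Applying the Cauchy–Schwarz inequality to the diagonal down-type couplings gives $\sigma\ge3\bar wD_0$. Three bounds follow, for any $\kappa$.

First, $f\sigma\Lambda/T\le S$ and (11) give $fw_b\le S\big(\frac{15}{2\Lambda}+\frac5{2D}\big)$. Hence

$$\min\{\Lambda,\,3D\}\le\frac{15\,S}{f\,w_b}. \tag{19}$$

A surviving boson must couple weakly either to all charged leptons or to all down-type quarks.

Second, (11) gives $f\sigma\lambda\le\frac{15}2\sigma/w_b+\frac52\lambda S$. Divide by $\sigma\lambda$ and use (14):

$$f\le\frac{5R^2}{2w_b\Lambda_0}+\frac{5S}{6\bar wD_0}. \tag{20}$$

Third, (9) gives $\lambda=24\pi\Gamma/(M\sigma)$. Combining this with (14),

$$D_0\Lambda_0\le\frac{8\pi}3\,\frac{R^2}{\bar w}\,\frac\Gamma M . \tag{21}$$

This last bound allows any decay modes and needs only the same-flavour searches.

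For $\kappa=0$, the expressions for $\Lambda_0$ and $D_0$ in (17) hold for any flavour structure. The two quadratics have minima $9/13$ and $1/5$. Their product is $65r^4-32r^3+2r^2+1$, whose minimum exceeds $0.837$ and lies at $r=(24+\sqrt{316})/130$. **For every $r$ and every flavour structure,**

$$\boxed{\;f\,g_2^2\le\frac{65R^2}{54\,w_b}+\frac{25S}{18\,\bar w},\qquad g_2^4\le1.12\,\frac{R^2}{\bar w}\,\frac\Gamma M\;} \tag{22}$$

The bounds (20) and (21) are close to optimal. Take the anomaly-free couplings $K_\psi=3\langle K_\psi\rangle\,{\rm diag}(0,0,1)$, neglect CKM mixing, and set $R^2=S=s_\tau$ equal to the model's own signal. Then $\sigma=3w_bD_0$ and $x_{\tau\tau}=3\Lambda_0$.

With $\bar w$ replaced by $w_b$, this model saturates (21). The ratio of the two sides of (20) is

$$\frac{70r^2-20r+10}{40r^2-8r+7}=\frac{20}{11}-\frac{30(r+1)^2}{11(40r^2-8r+7)}\le\frac{20}{11}.$$

For $w_b/\bar w\simeq1.2$, as below, these bounds on the coupling are within 5% for (21), and within a factor 1.5 for (20), of the values attained.

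### Size of the bounds

Parton integrals $C_{q\bar q}$ at $M=750$ GeV are tabulated in [16], and $w_q=3C_{q\bar q}/(8\pi E^2)$ at collider energy $E$. For $q=(b,c,s,d,u)$ they are

- $(1.07,\,2.7,\,7.2,\,89,\,158)$ at 8 TeV;
- $(15.3,\,36,\,83,\,627,\,1054)$ at 13 TeV.

That paper also lists the 8 TeV limits of 1.2 fb for $ee$ and $\mu\mu$, and 12 fb for $\tau\tau$, at $\Gamma/M\simeq0.06$. We take these at face value for each channel.

**Table I.** Upper bounds at $M=750$ GeV for $\kappa=0$ and all $r$. At 8 TeV, the two bounds on $\sqrt f g_2$ assume flavour-conserving lepton couplings. The 13 TeV column is a scaling law in the experimental input $z$, not a measured limit.

| | 8 TeV | 13 TeV |
|---|---|---|
| input | $R^2=32$ fb, $S=14.4$ fb | $R^2,S\le z\times10$ fb |
| $w_b$, $\bar w$, $\min_r w(r)$ in pb | 0.777, 0.670, 145 | 4.21, 3.48, 377 |
| $\sqrt f g_2$, universal quarks | 0.033 | $0.012\,z^{1/2}$ |
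| $\sqrt f g_2$, any quark flavour | 0.28 | $0.083\,z^{1/2}$ |
| $g_2$, any flavour and decays, $\Gamma/M\le0.06$ | 0.24 | $0.12\,z^{1/4}$ |

Published 13 TeV mass limits also give a statement that needs no luminosities. CMS excludes the sequential boson, whose branching fraction is at most 3.1% per lepton flavour, up to at least 4.7 TeV in $ee$ and $\mu\mu$ [17] and up to 3.5 TeV in $\tau\tau$ [18]. With a 10% branching fraction, it is excluded up to 5.0, 4.3 and 4.1 TeV in $e\mu$, $e\tau$ and $\mu\tau$ [19].

Throughout the common search range below 3.5 TeV, we thus have $S\le0.393\,\sigma_{\rm SSM}$ and $R^2\le0.279\,\sigma_{\rm SSM}$, where $\sigma_{\rm SSM}$ is the sequential production cross section. Up to differences in acceptance, (18) gives $f\sigma\lesssim1.8\,\sigma_{\rm SSM}$ for every quark-universal anomaly-free boson with $\kappa=0$, whatever its lepton charges. The full limit curves give stronger numbers at lower masses.

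## VI. Conclusion

Anomaly cancellation limits how well a neutral gauge boson can hide, even when all 45 fermion couplings and all mixings are free. The quark couplings determine the exact dilepton floor (13), and the six searches impose (15). For universal quarks, (18) is the complete survival region when $S_o\ge\frac23S_d$. For arbitrary flavour, (22) bounds $g_2$ with no restriction on $r$.

At 750 GeV, limits of order 10 fb make $g_2\sim0.01$ a ceiling for all quark-universal bosons with $f\simeq1$ and negligible $Z$–$Z'$ mixing. Arbitrary quark flavour and hidden decays raise the ceiling to about 0.1.

The advance over earlier work lies in covering all charge assignments and in the exactness of the bounds. We claim no stronger numerical limit for a fixed universal model, and we have not scanned the Run 2 or Run 3 limit curves. Those enter directly through $R$ and $S$.
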